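\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Geometry of magnetic Schr\"odinger observability on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the open subsets of the two-torus from which the Schr\"odinger equation with a real-analytic magnetic potential is observable. The criterion involves the averages of the field and of the observation set along finitely many directions. It is nonlocal, and strictly weaker than the magnetic geometric control condition of Le Balc'h, Niu and Sun. We also find the exact loss of derivatives when a simple zero of an averaged field lies on a glancing line, in terms of the order of the glancing points. The proof adapts the averaging method used for damped waves by Datchev, Kleinhenz and Prouff.
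\end{abstract}
\maketitle

\section{Introduction}

On $\T^2=\R^2/\Z^2$ let $H=(D-A)^2+V$, where $D=-i\nabla$ and $A$, $V$ are smooth and real. Let $B=\partial_1A_2-\partial_2A_1$ be the magnetic field. We ask which nonempty open sets $\omega$ satisfy
\begin{equation}\label{obs}
\|u_0\|_{H^{-\sigma}}^2\le C\int_0^T\|e^{-itH}u_0\|_{L^2(\omega)}^2\,dt,\qquad u_0\in L^2(\T^2).
\end{equation}
For $\sigma=0$ this is \emph{observability}, which is equivalent to exact controllability from $\omega$. In general $\sigma\ge0$ is a loss of derivatives. The three sets in Figure~\ref{fig} show that the shape of $\partial\omega$ matters.

\begin{figure}[ht]
\begin{tikzpicture}[scale=3]
\fill[gray!35] (.25,.25) rectangle (.75,.75);
\fill[gray!35] (1.8,.5) circle (.25);
\fill[gray!35] (2.85,.5)--(3.1,.75)--(3.35,.5)--(3.1,.25)--cycle;
\foreach \s/\l in {0/A,1.3/B,2.6/C}{
\draw[thick] (\s,0) rectangle (\s+1,1);
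\draw[dashed] (\s+.25,0)--(\s+.25,1) (\s+.75,0)--(\s+.75,1);
\node at (\s+.5,-.12) {(\l)};}
\end{tikzpicture}
\caption{Balls for the $\ell^\infty$, $\ell^2$ and $\ell^1$ norms. The field $B=\cos2\pi z_1$ vanishes on the dashed lines.}\label{fig}
\end{figure}

\begin{theorem}\label{t:ex}
Let $B=\cos 2\pi z_1$, and let $\omega$ be the open $\ell^\eta$ ball of radius $\frac14$ about $(\frac12,\frac12)$, where $1\le\eta\le\infty$. For any $T>0$, \eqref{obs} holds if and only if $\sigma\ge\frac1{8\eta}$. Thus the least loss is $0$, $\frac1{16}$ and $\frac18$ in cases (A), (B) and (C) respectively.
\end{theorem}

The three sets meet exactly the same vertical lines, so this information alone cannot decide observability. Case (A) is an instance of Theorem~\ref{t:main} below, which gives a necessary and sufficient condition. Cases (B) and (C) are instances of Theorem~\ref{t:loss}.

\subsection{Background}
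When $A=0$, every nonempty open set gives observability in every time \cite{Jaf90,BZ12,AM14}. Le Balc'h, Niu and Sun \cite{LNS25} showed that a magnetic field creates an obstruction. For a rational direction $v$, let $b_v$ be the average of $B$ over the closed geodesics of direction $v$, and let $G_v$ be the set of those geodesics which meet $\omega$. They prove observability under the \emph{magnetic geometric control condition}, which asks that all zeros of every $b_v$ lie in $G_v$. They also prove that observability fails if some $b_v$ has a simple zero outside $\overline{G_v}$.

Three situations fall between these statements: zeros on $\partial G_v$, degenerate zeros outside $\overline{G_v}$, and directions with $b_v\equiv0$. We decide all three when $B$ is analytic, with no regularity assumption on $\partial\omega$.

The reduced one-dimensional dynamics in our criterion appears in \cite{MR18,MR24,LNS25}. For nonzero flux and nonvanishing averaged fields, equidistribution results are proved in \cite{MR24,Lec26}. A criterion based on the time that classical trajectories spend in $\omega$ was obtained for confining potentials on $\R^d$ in \cite{Pro25}.

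Our method comes from the damped wave equation. Building on \cite{Sun23,Kle25}, Datchev, Kleinhenz and Prouff \cite{DKP25} average the damping along the finitely many directions that can avoid it. They then read off the decay rate from the order of contact of the damped set with its glancing lines. Here we average both $B$ and $\one_\omega$. The first average supplies a one-dimensional potential, and the second a weight against which its quasimodes are observed.

\subsection{Definitions, notation and main results}
Let $v\in\mathbb S^1$ be rational, and let $T_v$ be the length of the closed geodesics of direction $v$. We use positively oriented coordinates $z=xv^\perp+yv$, and write $L_x$ for the closed geodesic on which the first coordinate is $x$. Put
\[
\av f_v(x)=\frac1{T_v}\int_0^{T_v}f(xv^\perp+yv)\,dy,\qquad b_v=\av B_v,\qquad m_v=\av{\one_\omega}_v .
\]
These functions have period $1/T_v$. The function $m_v$ is lower semicontinuous, and $G_v=\{m_v>0\}$ is the open set of $x$ such that $L_x$ meets $\omega$.

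Let $\cV$ be the set of directions of geodesics that miss $\omega$, keeping one of each pair $\pm v$. These directions are rational and finite in number \cite[Lemma 1.4]{DKP25}.

\begin{definition}[Drift condition]
A \emph{drift orbit} of direction $v$ is a nonconstant periodic solution $x:\R\to\R$ of $\ddot x=b_v(x)$ or of $\ddot x=-b_v(x)$. The \emph{drift condition} holds if there is $c>0$ such that every drift orbit of every direction $v\in\cV$ satisfies
\[
\frac1P\int_0^Pm_v(x(t))\,dt\ge c,
\]
where $P$ is its period.
\end{definition}

Drift orbits describe the transverse motion of a fast particle that travels almost parallel to $\pm v$. If $b_v\equiv0$ there are none.

We say that $B$ has \emph{finite type} if, for each $v\in\cV$, either $b_v\equiv0$ or all zeros of $b_v$ have finite order. Every real-analytic field has finite type.

\begin{theorem}\label{t:main}
Let $\omega\subset\T^2$ be any nonempty open set.
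\begin{enumerate}
\item If \eqref{obs} holds with $\sigma=0$ for some $T>0$, then the drift condition holds.
\item If $B$ has finite type and the drift condition holds, then \eqref{obs} holds with $\sigma=0$ for every $T>0$.
\end{enumerate}
\end{theorem}

To measure the failure of observability we use the following version of \cite[Definition 1.7]{DKP25}.

\begin{definition}[Order of a glancing point]\label{d:order}
Let $L$ be a closed geodesic that misses $\omega$. A point of $L\cap\partial\omega$ has \emph{order} $\eta\ge1$ if there are affine coordinates $(X,Y)$ centered there, with $L=\{X=0\}$, and constants $C_1,C_2>1$, such that near the point
\[
\{Y>0,\ C_1^{-1}Y^\eta<X<C_1Y^\eta\}\subset\omega\subset\{|Y|^\eta<C_2|X|\}.
\]
\end{definition}

Such a point is isolated in $L\cap\partial\omega$.

\begin{theorem}\label{t:loss}
Suppose that, for each $v\in\cV$, either $b_v\equiv0$ or all zeros of $b_v$ are simple and lie in $\overline{G_v}$. Let $\mathcal L$ be the set of lines $L_x$ such that $x\notin G_v$ is a simple zero of $b_v$, with $v\in\cV$. Assume that $\mathcal L\neq\varnothing$ and that, for each $L\in\mathcal L$, every point of $L\cap\partial\omega$ has an order. Let $\eta_L$ be the largest order on $L$. Then, for any $T>0$, \eqref{obs} holds if and only if
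\[
\sigma\ge\sigma_0:=\max_{L\in\mathcal L}\frac1{8\eta_L}.
\]
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}
\item Neither answer depends on $V$, or on the choice of $A$ with given field $B$.
\item Theorem~\ref{t:main}(1) holds for every smooth field. We do not claim the converse when some $b_v\not\equiv0$ has a zero of infinite order. Since $A$ is periodic, the total flux is zero throughout.
\end{enumerate}
\end{remark}

The proof has three parts. A normal form replaces $H$ by its average along $v$ (Proposition~\ref{p:nf}). We then replace $\one_\omega$ by its average, and this is where the order of a glancing point enters (Proposition~\ref{p:avg}). Finally, we compare one-dimensional quasimodes with drift orbits, uniformly through all critical energies (Proposition~\ref{p:1d}).

\subsection{An explicit form of the criterion}
When $\partial\omega$ is nowhere flat along glancing lines, the drift condition reduces to a finite test.

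\begin{corollary}\label{c:exp}
Let $B$ have finite type. Suppose that every closed geodesic which misses $\omega$ meets $\partial\omega$ in a set of length zero. Then observability is equivalent to the following property, for all $v\in\cV$ with $b_v\not\equiv0$.

Every zero $x_0\notin G_v$ of $b_v$ has even order $k$. Moreover, the nearest points $x_-<x_0<x_+$ with $\int_{x_0}^{x_\pm}b_v=0$ lie in $G_v$ and are zeros of $b_v$ of order at least $k$.
\end{corollary}

\begin{example}
Let $A=(0,\sin^32\pi z_1)$, and let $\omega$ be a disk about $(\frac12,\frac12)$ with radius in $(\frac14,\frac12)$. Only the vertical direction has $b_v\not\equiv0$. Its zeros are $\frac14,\frac34$, which are simple, and $0,\frac12$, which are double. Corollary~\ref{c:exp} gives observability, although the line $z_1=0$ carries a zero of $b_v$ and is at positive distance from $\omega$. A wave that lingers near this line must linger comparably long near $z_1=\frac12$.
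\end{example}

\section{Reduction to averaging}\label{s:red}

Adding a constant to $V$, we assume $H\ge1$ and give $H^s$ the norm $\|H^{s/2}u\|$. We use standard facts about semiclassical operators and defect measures, for which see \cite{Zwo12}. The following lemma is proved in the Appendix.

\begin{lemma}\label{l:loc}
Let $0\le\sigma\le\frac18$, and suppose that \eqref{obs} fails for some time. Then there are $T>0$, a sequence $h\to0$, and normalized data $u_0=\one_{[1/2,2]}(h^2H)u_0$ such that
\begin{equation}\label{bad}
\delta_h:=\|e^{-itH}u_0\|_{L^2((0,T)\times\omega)}+h^{1/2}=o(h^\sigma).
\end{equation}
\end{lemma}

Given such a sequence, fix $\psi\in C_c^\infty(0,T)$ with $\|\psi\|_{L^2}=1$ and put $u=\psi(t)e^{-itH}u_0$. With norms taken in space-time $L^2$,
\[
\|u\|=1,\qquad (D_t+H)u=F,\qquad \|D_z^\alpha u\|+\|D_z^\alpha F\|\lesssim h^{-|\alpha|}.
\]
For a periodic set $S\subset\R$, we write $\|\cdot\|_S$ for the $L^2$ norm over $\{x\in S\}$. Compactness of such sets is understood modulo the period.

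Fix $v\in\cV$, drop the subscript from $b_v$, $m_v$, $G_v$, $\av\cdot_v$, and lift functions to $(\R/T_v\Z)^2$. Put $a=\av{A\cdot v}$, so that $a'=b$. Choose a real function $\Phi$, equal to a smooth function on $\T^2$ plus a multiple of $x$, such that $\partial_y\Phi=A\cdot v-a$ and $\theta:=A\cdot v^\perp-\partial_x\Phi$ has $\av\theta=0$. After conjugation by $e^{i\Phi}$, functions are periodic up to constant phases, and $H=(D_x-\theta)^2+(D_y-a)^2+V$. We write this as
\begin{equation}\label{gauge}
H=H_0+R,\qquad H_0=D_x^2+(D_y-a(x))^2+q(x),\qquad R=-2\theta D_x+\theta_1,
\end{equation}
where $q=\av{\theta^2+V}$ and $\av{\theta_1}=0$. We use this gauge whenever $v$ is fixed.

Take smooth even cutoffs $\chi,\chi_1$ with values in $[0,1]$. The first is supported in $(-2,2)$ and equals $1$ on $[-1,1]$. The second is supported in $\frac18<|s|<8$ and equals $1$ for $\frac14\le|s|\le4$. For a small fixed $\e_0>0$ and for $K\ge1$, put
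\begin{gather*}
u_v=\chi(hD_x/\e_0)\chi_1(hD_y)u,\\
\Pi_K'=\one_{[-K,K]}\big(h(D_t+D_y^2)\big),\qquad \Pi_K=\chi_1(hD_y)\Pi_K'.
\end{gather*}
The gauge factor commutes with the first of these multipliers up to $O(h)$.

\begin{proposition}\label{p:nf}
We have $u=\sum_{v\in\cV}u_v+o(1)$, and $u_v\to0$ if $b_v\equiv0$. If $b_v\not\equiv0$, then
\begin{equation}\label{Klim}
\lim_{K\to\infty}\limsup_{h\to0}\|u_v-\Pi_Ku\|=0 .
\end{equation}
In that case, for each $K$ there is $w$ in the range of $\Pi_K$ such that
\begin{equation}\label{wbounds}
\|w-\Pi_Ku\|\lesssim h^{1/2},\qquad\|D_x(w-\Pi_Ku)\|\lesssim1,\qquad\|(D_t+H_0)w\|\lesssim1 .
\end{equation}
Moreover $\|w\|_S\le\|u_v\|_S+O(h^{1/2})$ uniformly in $S$, and $\|w\|_I\lesssim\delta_h$ for every compact $I\subset G$.
\end{proposition}

Take the Fourier transform of $w$ in $(t,y)$, with dual variables $(\tau,n)$. Each component, again denoted $w$, solves
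\begin{equation}\label{ode}
(-\hbar^2\partial_x^2+U-e)w=\hbar^2f,
\end{equation}
where
\[
\hbar=(2|n|)^{-1/2}\simeq h^{1/2},\qquad U=-\operatorname{sgn}(n)\,a,\qquad e=-\frac{\tau+n^2}{2|n|}\in[-4K,4K].
\]
Here $f$ is the transform of $(D_t+H_0-a^2-q)w$, which is bounded in $L^2$. By Plancherel's theorem, estimates for \eqref{ode} pass to the full function $w$.

\begin{proposition}\label{p:1d}
Let $U$ be smooth and periodic, and suppose that all zeros of $U'$ have finite order. Let $G$ be an open periodic set met by every nonconstant solution of $\ddot x=-U'(x)$. Consider solutions of \eqref{ode} that are periodic up to a phase, with $e$ in a fixed bounded set and norms taken over one period. In each statement below, for every $\e>0$ there are a compact $I\subset G$ and $C>0$ such that the estimate holds for all small $\hbar$.
\begin{enumerate}
\item $\|\hbar w'\|+\|U'w\|\le\e\|w\|+C\|w\|_I+C\hbar\|f\|$.
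\item Let $S$ be periodic and measurable. Suppose that every nonconstant periodic solution of $\ddot x=-U'(x)$ spends at least a fixed fraction $c>0$ of its period in $S$. Then
\[
\|w\|\le\e\|f\|+C\|w\|_I+C\|w\|_S .
\]
\item Suppose that all zeros of $U'$ are simple, and fix $\delta>0$. Suppose that, for each local minimum $x_0$ of $U$, the set $S=S(\hbar)$ contains one of the two intervals $2\hbar^{1/2}\le\pm(x-x_0)\le\delta$. Then
\[
\|w\|\le\e\|f\|+C|\log\hbar|\,\|w\|_I+C\|w\|_S .
\]
\end{enumerate}
\end{proposition}

We call a bounded component of $\{U<e\}$ an \emph{arch} of level $e$. The range of a nonconstant solution of $\ddot x=-U'(x)$ is either $\R$ or an interval whose interior is an arch. Every arch contains the range of a drift orbit, and it also contains a zero of $U'$. So the hypothesis on $G$ holds for $U=\pm a$ under the assumptions of either Theorem~\ref{t:main}(2) or Theorem~\ref{t:loss}.

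\begin{proposition}\label{p:avg}
Make the assumptions of Theorem~\ref{t:main}(2) or of Theorem~\ref{t:loss}, and let $b_v\not\equiv0$.
\begin{enumerate}
\item We have $\|m_v^{3/2}u_v\|\to0$.
\item Suppose that $L_{x_0}$ misses $\omega$ and contains a point of order $\eta$, and that $\sigma\ge\frac1{8\eta}$. Then $\|u_v\|_{\{h^{1/4}\le\pm(x-x_0)\le\delta\}}\to0$ for one of the two signs and all small $\delta>0$.
\end{enumerate}
\end{proposition}

These propositions give the positive halves of our theorems.

\begin{proof}[Proof of Theorem~\ref{t:main}(2), and of \eqref{obs} in Theorem~\ref{t:loss}]
Take $\sigma=0$ in the first case and $\sigma=\sigma_0$ in the second. Suppose that \eqref{obs} fails, and let $u$ be as above. Fix $v$ with $b_v\not\equiv0$, fix $K$, and let $w$ be given by Proposition~\ref{p:nf}.

1) Under the drift condition, let $S=\{m\ge c/2\}$. Since $m\le1$, each drift orbit spends a fraction at least $c/2$ of its period in $S$. Proposition~\ref{p:avg}(1) gives $\|w\|_S\to0$. So Proposition~\ref{p:1d}(2) gives $\limsup\|w\|\lesssim\e$ for every $\e>0$.

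2) In the setting of Theorem~\ref{t:loss}, attach to each zero $x_0$ of $b$ an interval $h^{1/4}\le\pm(x-x_0)\le\delta$, and let $S$ be their union. If $x_0\notin G$, choose the interval by Proposition~\ref{p:avg}(2), applied to a point of largest order on $L_{x_0}$. If $x_0\in G$, either sign will do for small $\delta$. Then $\|w\|_S\to0$. We also have $h^{1/4}\le2\hbar^{1/2}$ and $\delta_h|\log h|\to0$. So Proposition~\ref{p:1d}(3) gives $\limsup\|w\|\lesssim\e$ for every $\e>0$.

In both cases $\Pi_Ku\to0$ for every $K$, and hence $u_v\to0$ by \eqref{Klim}. Therefore $u\to0$, which contradicts $\|u\|=1$.
\end{proof}

\section{Proof of the normal form result, Proposition~\ref{p:nf}}

We will use the following bound, which comes from expanding $c$ in a Fourier series. If $c$ is smooth and periodic and $M(D)$ is a Fourier multiplier, then
\begin{equation}\label{comm}
\|[c,M(D)]\|\le C_c\|\nabla M\|_{L^\infty}.
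\end{equation}
If $c$ depends only on $x$, only the derivative of $M$ in the variable dual to $x$ is needed.

\begin{proof}[Proof of Proposition~\ref{p:nf}]
1) \emph{Controlled directions.} Let $p\in C_c^\infty(T^*\T^2\setminus0)$, and suppose that every geodesic issuing from $\operatorname{supp}p$ meets $\omega$. We use the argument of \cite{Leb92}. By compactness there are $\varphi\in C_c^\infty(\omega)$ and $s_0>0$ such that the integral of $\varphi^2$ along the geodesic flow over $[-s_0,s_0]$ dominates $|p|^2$. Egorov's theorem for $e^{-ihsH}$ and the sharp G{\aa}rding inequality give
\[
\|\mathrm{Op}_h(p)e^{-itH}u_0\|^2\le\int_{-s_0}^{s_0}\|\varphi\,e^{-i(t+hs)H}u_0\|^2ds+O(h).
\]
Hence $\|\mathrm{Op}_h(p)u\|\lesssim\delta_h$. It follows that $u-\sum u_v=O(\delta_h)$, and that decreasing $\e_0$ changes $u_v$ by $O(\delta_h)$.

If $I\subset G$ is compact, then geodesics starting near $\{x\in I\}$ in directions near $\pm v$ meet $\omega$. Consequently
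\begin{equation}\label{onI}
\|u_v\|_I\lesssim\delta_h .
\end{equation}

2) \emph{High transverse frequencies.} Let $\kappa=1$ if $b\equiv0$, and $\kappa=h^{-1/2}$ otherwise. We claim that for $N\ge1$
\begin{equation}\label{high}
\limsup_{h\to0}\big\|\big(1-\chi(D_x/N\kappa)\big)u_v\big\|^2\le C/N .
\end{equation}
Put $Z=(1-\chi(D_x/N\kappa))\chi(hD_x/\e_0)\chi_1(hD_y)$ and $M=Z^2D_x^{-1}$. For small $h$, their symbols satisfy
\[
|\nabla Z|+|M|\lesssim(N\kappa)^{-1},\qquad|\nabla M|\lesssim(N\kappa)^{-2}.
\]
Choose a smooth periodic $\varphi(x)\ge0$ with mean $1$ and support in $G$, and a periodic $g(x)$ with $g'=1-\varphi$. Then $i[H,g]M=2g'Z^2+O(1/N)$.

Next, $H$ equals $D_x^2+D_y^2-2\theta D_x-2aD_y$ plus a smooth function. By \eqref{comm},
\[
[\theta D_x,M]=[\theta,Z^2]-M[\theta,D_x]=O(1/N).
\]
The commutator $[aD_y,M]=[a,MD_y]$ vanishes if $b\equiv0$, and is $O(h^{-1}(N\kappa)^{-2})=O(N^{-2})$ otherwise. Thus
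\[
i[H,gM]=2(1-\varphi)Z^2+O(1/N).
\]
On the other hand, $\langle[H,gM]u,u\rangle=\langle[D_t+H,gM]u,u\rangle=O(\|M\|\,\|F\|)$. Using \eqref{comm} once more,
\[
\|Zu\|^2\le|\langle\varphi Z^2u,u\rangle|+C/N\lesssim\|\varphi u_v\|+1/N .
\]
Now \eqref{onI} gives \eqref{high}.

3) \emph{The normal form.} Let $R^\flat$ be obtained from $R$ by applying $D_y^{-1}$ to its coefficients, normalized to have mean zero in $y$. Direct computation gives
\[
[H_0,R^\flat]=2D_yR+D_y\,c+R' .
\]
Here $c=4ia'D_y^{-1}\theta$ is a smooth function, and $R'$ is a second order differential operator in $x$ with smooth coefficients. Let $\Pi$ commute with $D_t+H_0$ and $D_y$, and suppose that it localizes to $|D_y|\simeq h^{-1}$. Put
\[
w=\Pi\big(u+\tfrac12D_y^{-1}R^\flat u\big).
\]
Since $(D_t+H_0)u=F-Ru$, the terms $\Pi Ru$ cancel, and
\begin{equation}\label{nf}
(D_t+H_0)w=\Pi\Big(F+\tfrac12cu+\tfrac12D_y^{-1}\big((R'-R^\flat R)u+R^\flat F\big)\Big).
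\end{equation}

4) \emph{The case $b\equiv0$.} Now $a$ is constant and $c=0$. Let $E_\Lambda=\one_{(-\infty,\Lambda]}(D_x^2+q)$. Apply \eqref{nf} to $\tilde u=e^{-itH}u_0$, for which $F=0$, with $\Pi=E_\Lambda\chi_1(hD_y)$. The composition of $E_\Lambda$ with a differential operator in $x$ is bounded. So $w-\Pi\tilde u$ and $(D_t+H_0)w$ are $O_\Lambda(h)$, uniformly in $t$.

On a circle, with any Floquet phase, the group $e^{-it(D_x^2+q)}$ is observable from every nonempty open set in every positive time \cite[Section 3]{BBZ13}. Apply this to each Fourier mode in $y$, using an interval $I\Subset G$ and a time interval on which $|\psi|$ is bounded below. With Duhamel's formula we obtain
\[
\|\Pi u\|\le C\|\Pi u\|_I+O_\Lambda(h),
\]
where $C$ is independent of $\Lambda$. Since $\Pi u=E_\Lambda u_v+O_\Lambda(h)$, \eqref{onI} gives
\[
\limsup\|u_v\|\le C\limsup\|(1-E_\Lambda)u_v\| .
\]
By \eqref{high}, the right side tends to $0$ as $\Lambda\to\infty$.

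5) \emph{The case $b\not\equiv0$.} The equation for $u$ gives
\begin{equation}\label{crude}
(D_t+D_y^2)u=-D_x^2u+O(h^{-1}).
\end{equation}
Let $\rho=(1+|h(D_t+D_y^2)|)^{-1}$. Then $\|\rho D_x^2u\|\lesssim h^{-1}$, and by interpolation $\|\rho D_x^ju\|\lesssim h^{-j/2}$ for $j=0,1,2$. If $(\tau,n)$ is in the support of $\Pi_K$, then $h|\tau+(n-k)^2|\lesssim1+k^2$ for all $k$. Expanding a smooth periodic function $c_1$ in a Fourier series in $y$, we deduce
\[
\|\Pi_K(c_1D_x^ju)\|\lesssim h^{-j/2},\qquad j=0,1,2 .
\]
Take $\Pi=\Pi_K$ in step 3. These bounds, together with \eqref{nf} and $\|R^\flat F\|\lesssim h^{-1}$, give \eqref{wbounds}.

They also give $(1-\chi(hD_x/\e_0))\Pi_Ku=O(h^{1/2})$, so that
\[
w=\Pi_Ku+O(h^{1/2})=\Pi_K'u_v+O(h^{1/2}).
\]
The projection $\Pi_K'$ commutes with functions of $x$. The claims about $\|w\|_S$ and $\|w\|_I$ therefore follow, using \eqref{onI} for the second.

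Finally, for $N>0$ put
\begin{equation}\label{uN}
u^N=\chi(h^{1/2}D_x/N)\chi_1(hD_y)u .
\end{equation}
For small $h$ this equals $\chi(h^{1/2}D_x/N)u_v$. If $N\ge1$, then $\|h(D_t+D_y^2)u^N\|\lesssim N^2$ by \eqref{crude}. Together with \eqref{high}, this gives
\[
\limsup\|(1-\Pi_K')u_v\|\lesssim N^{-1/2}+N^2/K,
\]
which proves \eqref{Klim}.
\end{proof}

\section{Proof of Proposition~\ref{p:avg}}

The idea is that, at each time frequency and on each line $L_x$, the function $u_v$ is close to a sum of two plane waves. Its modulus is then spread along $L_x$, however rough $\omega$ may be. We use Proposition~\ref{p:1d}(1), whose proof is independent of this section.

\begin{proof}[Proof of Proposition~\ref{p:avg}]
1) Apply Proposition~\ref{p:1d}(1) to the components of $w$. Since $\e$ is arbitrary, $h^{1/2}\|D_xw\|+\|bw\|\to0$. By \eqref{wbounds} the same holds for $\Pi_Ku$. Let $K\to\infty$ and use \eqref{Klim}. With the notation \eqref{uN}, we find
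\begin{equation}\label{conc}
\|bu_v\|\to0,\qquad\|u_v-u^\e\|\to0\quad\text{for every }\e>0 .
\end{equation}

2) Put $g=(D_t+(D_y-a)^2)u^\e$. By \eqref{gauge},
\[
(D_t+(D_y-a)^2)u=-D_x^2u+2D_x(\theta u)+O(1).
\]
By \eqref{comm}, the commutator of $(D_y-a)^2$ with the multiplier in \eqref{uN} is $O_\e(h^{-1/2})$. Hence
\begin{equation}\label{gsmall}
\limsup h\|g\|\le C\e^2 .
\end{equation}

Split $u^\e=u_++u_-$ according to the sign of $D_y$, and let a hat denote the Fourier transform in $t$. Fix $(\tau,x)$. Among the frequencies $n$ with $\frac18\le\pm hn\le8$, let $n_\pm$ minimize $|\tau+(n-a(x))^2|$. For the other frequencies in that range,
\[
|\tau+(n-a)^2|\ge\tfrac12\big|(n-a)^2-(n_\pm-a)^2\big|\gtrsim h^{-1}|n-n_\pm| .
\]
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{modes}
\hat u_\pm=\alpha_\pm(\tau,x)e^{in_\pm y}+r_\pm,\qquad\sup_y|r_\pm|\lesssim h\|\hat g(\tau,x,\cdot)\|_{L^2_y}.
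\end{equation}
Consequently, for every bounded measurable $\phi\ge0$ on $\T^2$,
\begin{align}
\int\av\phi|u_\pm|^2&\lesssim\int\phi|u_\pm|^2+h^2\|g\|^2\sup\av\phi,\label{low}\\
\int\phi|u_\pm|^2&\lesssim(1+h^2\|g\|^2)\sup\av\phi.\label{up}
\end{align}

3) We prove part (1). By \eqref{conc}, $u_v$ concentrates on finitely many closed geodesics of direction $v$. By \eqref{up}, its mass in a disk of radius $\delta$ is at most $C\delta+o(1)$. Closed geodesics of different directions meet in finitely many points, so $\int|u_v||u_{v'}|\to0$ for distinct $v,v'\in\cV$. Since $\|\one_\omega\sum u_v\|\to0$, we get $\|\one_\omega u_v\|\to0$ for each $v$.

Let $E\subset\R/T_v\Z$ have relative measure $m$, and let $k\neq0$ be a frequency. By rearrangement,
\[
\Big|\frac1{T_v}\int_Ee^{iky}dy\Big|\le\frac{\sin\pi m}\pi\le m-cm^3 .
\]
It follows that
\[
\int_E|\alpha_+e^{in_+y}+\alpha_-e^{in_-y}|^2dy\gtrsim m^3(|\alpha_+|^2+|\alpha_-|^2).
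\]
Taking $E=L_x\cap\omega$ and using \eqref{modes}, we obtain $\|m^{3/2}u^\e\|\lesssim\|\one_\omega u^\e\|+h\|g\|$. By \eqref{conc} and \eqref{gsmall}, $\limsup\|m^{3/2}u_v\|\lesssim\e^2$ for every $\e$.

4) We prove part (2). The geometry is that of \cite[Lemma 4.1]{DKP25}. In Definition~\ref{d:order}, $X$ is a multiple of $x-x_0$, say a positive one. Put
\[
\Sigma=\{Y>0,\ C_1^{-1/2}Y^\eta<X<C_1^{1/2}Y^\eta,\ h^{1/4}\le x-x_0\le\delta\},
\]
and $\phi=(x-x_0)^{-1/\eta}\one_\Sigma$. For $x$ in the indicated range, $L_x\cap\Sigma$ has length comparable to $(x-x_0)^{1/\eta}$. So $\av\phi\simeq1$ in that range, and $\av\phi=0$ elsewhere in a period. Also $\phi\le h^{-1/(4\eta)}\le h^{-2\sigma}$.

On $\Sigma$ we have $Y\gtrsim X\gtrsim h^{1/4}$, because $\eta\ge1$. Hence $\Sigma$ is at distance $\gtrsim h^{1/4}$ from the complement of $\omega$. The function $u_\pm$ is the convolution of $u$ with a kernel that is bounded in $L^1$ and decays rapidly at scale $h^{1/2}$. Therefore
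\[
\|\one_\Sigma u_\pm\|\lesssim\|\one_\omega u\|+O(h^\infty)\lesssim\delta_h,
\]
and so $\int\phi|u_\pm|^2\to0$ by \eqref{bad}. Now apply \eqref{low}, \eqref{gsmall} and \eqref{conc}, and let $\e\to0$.
\end{proof}

\section{Proof of the one-dimensional estimates, Proposition~\ref{p:1d}}

Concentration at a nondegenerate barrier top was analyzed in \cite{CP94}, and the length scales at degenerate ones appear in \cite{CW13}. We also need to compare different critical points at the same level, and to observe from a measurable set. The tool is the following form of the Liouville--Green approximation (compare \cite[Chapter 6]{Olv74}), which is proved in the Appendix.

\begin{lemma}\label{l:wkb}
Let $Q>0$ be smooth on a compact interval $J$, and let $\hbar^2w''+Qw=-\hbar^2f$. Put $d\nu=Q^{-1/2}dx$ and
\[
\mathcal E=\hbar\int_J\big(|Q''|Q^{-3/2}+Q'^2Q^{-5/2}\big)dx+\hbar\sup_J|Q'|Q^{-3/2}.
\]
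For each $\gamma\in(0,1]$ there are $\mathcal E_0,C>0$, depending only on $\gamma$, with the following property. Suppose that $\mathcal E\le\mathcal E_0$, that $J'\subset J$ is an interval with $\int_{J'}Q^{1/2}dx\ge\pi\hbar$, and that $S'\subset J'$ satisfies $\nu(S')\ge\gamma\nu(J')$. Then
\[
\sup_JQ^{1/2}|w|^2\le\frac C{\nu(J')}\|w\|_{L^2(S')}^2+C\hbar^2\nu(J)\|f\|_{L^2(J)}^2 .
\]
\end{lemma}

Integrating against $\nu$ bounds $\|w\|_{L^2(J)}^2$ by $\nu(J)$ times the right side.

\begin{proof}[Proof of Proposition~\ref{p:1d}]
1) Suppose that part (1) fails. Exhaust $G$ by compact sets, and use $\|\hbar w'\|^2\lesssim\|w\|^2+\hbar^2\|f\|\|w\|$. We obtain a sequence with
\[
\hbar\to0,\qquad e\to e_0,\qquad\|w\|=1,\qquad\hbar\|f\|\to0,\qquad w\to0\text{ in }L^2_{\rm loc}(G),
\]
along which $\|\hbar w'\|+\|U'w\|\ge\e$. Any defect measure of this sequence is an invariant probability measure on $\{\xi^2+U=e_0\}$ that vanishes over $G$. It is therefore carried by the equilibria. Hence $\|U'w\|\to0$ and $\|\hbar w'\|^2=\int(e-U)|w|^2+o(1)\to0$, a contradiction.

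2) Suppose that part (2) or (3) fails. We obtain a sequence with $\hbar\to0$, $e\to e_0$, $\|w\|=1$ and $\|f\|\le1/\e$. Along it, $\|w\|_S\to0$ and $\|w\|_I\to0$ for every compact $I\subset G$. In part (3) we even have $|\log\hbar|\,\|w\|_I\to0$. As in step 1, $|w|^2dx$ concentrates on the finitely many critical points of $U$ at level $e_0$. We will show that none of them carries mass.

If $U(x_0)=e_0$, let $p\ge1$ be the order of vanishing of $U-e_0$ at $x_0$, and put
\[
r=\max\big(|e-e_0|^{1/p},\ \hbar^{2/(p+2)}\big)\to0,\qquad s=|x-x_0| .
\]
Below, $\delta_0$ is a small constant, $M_0$ is a large constant, and $M\ge M_0$ is fixed before $\hbar\to0$. On each side of $x_0$, either $U>e_0$ nearby or an arch of level $e_0$ begins.

3) \emph{Sides on which $U>e_0$.} On such a side, $U-e\ge r^p$ for $Mr/2\le s\le2\delta_0$. Let $\zeta$ be a cutoff supported there, equal to $1$ on $Mr\le s\le\delta_0$, with $|\zeta'|\lesssim(Mr)^{-1}$. Pairing \eqref{ode} with $\zeta^2w$ gives
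\[
r^p\|\zeta w\|^2\le\hbar^2\|\zeta'w\|^2+\hbar^2\|f\| .
\]
Since $\hbar^2\le r^{p+2}$, the mass in $Mr\le s\le\delta_0$ is at most $CM^{-2}+o(1)$.

4) \emph{Arches.} Let $(x_1,x_2)$ be an arch of level $e_0$ with a critical endpoint, and let $p_i,r_i$ be the parameters at $x_i$. Put $J=[x_1+Mr_1,\ x_2-Mr_2]$. We claim that
\begin{equation}\label{arch}
\|w\|_{L^2(J)}\to0 .
\end{equation}
On $J$ we have $Q:=e-U\simeq e_0-U$. Near $x_i$ we have $Q\simeq s^{p_i}$ and $|Q^{(k)}|\lesssim s^{p_i-k}$ for $k=1,2$. Since $\hbar\le r_i^{1+p_i/2}$, the quantities in Lemma~\ref{l:wkb} satisfy
\[
\mathcal E\lesssim M^{-3/2}+\hbar,\qquad\nu(J)\simeq\sum_i\Lambda_{p_i}(Mr_i),\qquad\hbar\nu(J)\to0,
\]
where $\Lambda_p(s)=\int_s^1\varsigma^{-p/2}d\varsigma$.

In part (3), $\nu(J)\lesssim|\log\hbar|$, and the arch contains a fixed interval $J'\Subset G$. Lemma~\ref{l:wkb} with $S'=J'$ gives \eqref{arch}.

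In part (2), it is enough to prove that
\begin{equation}\label{frac}
\nu(S\cap J)\ge\gamma\,\nu(J)\quad\text{for small }\hbar,
\end{equation}
with $\gamma>0$ independent of $M$. Indeed, we can then choose $M_0$ so that $\mathcal E\le\mathcal E_0$, and apply Lemma~\ref{l:wkb} with $J'=J$ and $S'=S\cap J$.

Let $p=\max(p_1,p_2)\ge2$, let $r$ be the parameter at an endpoint of order $p$, and put $\Lambda=\Lambda_p(Mr)\to\infty$. If $p_i<p$, then $r_i\ge r^{p/p_i}$, and $\Lambda_{p_i}(c'r^{p/p_i})=o(\Lambda)$ for every $c'>0$. Thus $\nu(J)\simeq\Lambda$.

Consider the periodic solution in the arch with energy $e^*=e_0-C_3(Mr)^p$. Its time measure is a constant multiple of $(e^*-U)^{-1/2}dx$. Its turning point near $x_i$ is at distance $s_i\simeq(Mr)^{p/p_i}$ from $x_i$. We fix $C_3$ so that $s_i\ge Mr$ when $p_i=p$. For $s_i<s<\delta_0$ we have $e^*-U\simeq s^{p_i}-s_i^{p_i}$. It follows that:
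\begin{itemize}
\item the period is comparable to $\Lambda$;
\item the time spent outside the $\delta_0$-neighborhoods of the endpoints of order $p$ is $o(\Lambda)$;
\item near such an endpoint, the time spent in $s_i\le s\le(1+\lambda)s_i$ is $O(\lambda^{1/2}\Lambda)$, for $0<\lambda<1$.
\end{itemize}
The implied constants do not depend on $M$. Fix $\lambda$ small in terms of $c$, and discard the two parts of the orbit just described. What remains lies in $J$, satisfies $e^*-U\gtrsim\lambda Q$, and spends time $\gtrsim c\Lambda$ in $S$. Hence $\nu(S\cap J)\gtrsim c\lambda^{1/2}\Lambda$, which proves \eqref{frac}.

5) \emph{The region $s\le Mr$.} Let $x_0$ be a critical point at level $e_0$, and put $\tilde w(X)=r^{1/2}w(x_0+rX)$. Then
\[
(-\tilde\hbar^2\partial_X^2+\tilde U-\tilde e)\tilde w=\tilde\hbar^2\tilde f,\qquad\tilde\hbar=\hbar r^{-1-p/2}\le1,\qquad\tilde e=\frac{e-e_0}{r^p}\in[-1,1].
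\]
Here $\tilde U\to c_0X^p$ in $C^\infty_{\rm loc}$ with $c_0\ne0$, and $\tilde f=O(r^2)$ in $L^2_{\rm loc}$. After passing to a subsequence, $\tilde e$ converges and one of the following holds.
\begin{itemize}
\item[(a)] $\tilde\hbar$ has a positive limit. Then $\tilde w$ is bounded in $H^2_{\rm loc}$. A subsequence converges locally uniformly to a solution of a homogeneous second order ODE, which vanishes identically or has isolated zeros.
\item[(b)] $\tilde\hbar\to0$ and $\tilde e=\pm1$. Then any defect measure of $\tilde w$ is invariant and carried by $\Gamma=\{\xi^2+c_0X^p=\tilde e\}$. This curve contains no equilibrium, so each of its components is a single trajectory.
\end{itemize}
We claim that $\tilde w\to0$ in $L^2_{\rm loc}(\R)$.

Suppose first that $x_0$ is not a local minimum. By \eqref{arch}, $\tilde w\to0$ in $L^2(M_0\le|X|\le2M_0)$ on each side where an arch begins. There is at least one such side, which settles case (a). In case (b), each component of $\Gamma$ passes over one of these intervals, so the defect measure vanishes.

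Suppose now that $x_0$ is a local minimum. Let $\tilde S=(S-x_0)/r$, and let $J_1$ be the component of $\{\tilde U\le\frac12\}$ containing $0$. In part (2), consider the orbit with energy $e_0+r^p/2$. Its normalized time densities on $J_1$ are uniformly integrable, so $|\tilde S\cap J_1|\gtrsim1$. In part (3), $\tilde S$ contains one of the intervals $2\tilde\hbar^{1/2}\le\pm X\le\delta/r$.

In case (a), then, $\tilde S$ meets a fixed bounded interval in measure bounded below. Since $\tilde w\to0$ in $L^2$ on this intersection, the limit is zero. In case (b), $|\tilde S\cap J_1|\gtrsim1$ in both parts. If $\tilde e=-1$, then $\Gamma$ is empty. If $\tilde e=1$, then Lemma~\ref{l:wkb} gives $\tilde w\to0$ in $L^2(J_1)$, and $\Gamma$ is a single closed trajectory passing over $J_1$. This proves the claim.

6) By steps 3, 4 and 5, the mass of $w$ within $\delta_0$ of each critical point at level $e_0$ is at most $CM^{-2}+o(1)$. Letting $M\to\infty$ contradicts $\|w\|=1$.
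\end{proof}

\section{Proofs of necessity and sharpness}

Quasimodes near a nondegenerate critical point were constructed in \cite{LNS25}. We need them along a whole drift orbit. Fix $v$ and the gauge \eqref{gauge}. Let $n\to\infty$ or $n\to-\infty$ in $\frac{2\pi}{T_v}\Z$, and define $\hbar$ and $U$ as after \eqref{ode}.

\begin{lemma}\label{l:qm}
Let $J$ be a compact interval of length less than $1/T_v$, with $U>e_0$ on $\partial J$. Let $\phi$ be normalized Dirichlet eigenfunctions of $-\hbar^2\partial_x^2+U+\hbar^2(a^2+q)$ on $J$, with eigenvalues $e\to e_0$. If \eqref{obs} holds, then
\[
|n|^{-\sigma}\le C\|m^{1/2}\phi\|+O(\hbar),
\]
where $C$ is independent of $J$ and $e_0$.
\end{lemma}

\begin{proof}
Near $\partial J$, the function $\phi$ and its derivatives are $O(\hbar^\infty)$, and we cut $\phi$ off there. Put $L=D_x^2-2na+a^2+q-\hbar^{-2}e$ and $E=n^2+\hbar^{-2}e$. Then $L\phi=O(\hbar^\infty)$ in every Sobolev norm, and
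\[
e^{-iny}(H-E)e^{iny}=2nD_y+P,\qquad P=L+R+D_y^2-2aD_y .
\]
Let $\mathcal S^k$ consist of the finite sums of terms $\hbar^kc(x,y)(\hbar D_x)^j\phi$, with $c$ bounded in $C^\infty$, modulo $O(\hbar^\infty)$. Its elements are $O(\hbar^k)$ in $L^2$. Commuting $L$ to the right shows that $P\mathcal S^k\subset\mathcal S^{k-1}$. Also, $(2nD_y)^{-1}$ maps the elements of $\mathcal S^k$ with mean zero in $y$ into $\mathcal S^{k+2}$.

Put $\phi_1=-(2n)^{-1}R^\flat\phi\in\mathcal S^1$. Then $(2nD_y+P)(\phi+\phi_1)=P\phi_1+O(\hbar^\infty)$, with $P\phi_1\in\mathcal S^0$. The mean of $P\phi_1$ in $y$ is $-(2n)^{-1}\av{RR^\flat\phi}$. The coefficient of $D_x^2$ in $RR^\flat$ is $4\theta D_y^{-1}\theta$, which has mean zero. So $\av{P\phi_1}\in\mathcal S^1$. Put
\[
\phi_2=-(2nD_y)^{-1}\big(P\phi_1-\av{P\phi_1}\big)\in\mathcal S^2,\qquad u_0=e^{iny}(\phi+\phi_1+\phi_2).
\]
Then $(H-E)u_0=O(\hbar)$.

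The cylinder $J\times\R/T_v\Z$ embeds in $\T^2$, so $e^{i\Phi}u_0$ defines a function on $\T^2$. We have $e^{-itH}u_0=e^{-itE}u_0+O(\hbar)$ for $0\le t\le T$, and
\[
\|u_0\|_{H^{-\sigma}}=(1+o(1))T_v^{1/2}|n|^{-\sigma},\qquad\|u_0\|_{L^2(\omega)}=T_v^{1/2}\|m^{1/2}\phi\|+O(\hbar).
\]
Inserting these in \eqref{obs} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
Take a drift orbit, and choose the sign of $n$ so that it solves $\ddot x=-U'(x)$. Its range $[x_1,x_2]$ is the closure of an arch of some level $e_0$, with $U'(x_1)<0<U'(x_2)$. Periodicity of $U$ forces $x_2-x_1<1/T_v$. Let $J$ be a slightly larger interval, with $U>e_0$ on $J\setminus[x_1,x_2]$.

By Weyl's law there are eigenvalues $e\to e_0$. The energy level over $J$ is a single closed trajectory. So $|\phi|^2dx$ converges weakly to the normalized time measure $\nu_0$ of the orbit.

Let $J'\Subset(x_1,x_2)$ be an interval. Apply Lemma~\ref{l:wkb} on $J'$, with $S'=J'$ and $f=-(a^2+q)\phi$. This bounds $|\phi|^2$ pointwise on $J'$ and gives
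\[
\limsup\int m|\phi|^2dx\le\frac{C_0}{\nu_0(J')}\int m\,d\nu_0+1-\nu_0(J'),
\]
with an absolute constant $C_0$. Let $J'$ increase to $(x_1,x_2)$. Lemma~\ref{l:qm} with $\sigma=0$ then bounds $\int m\,d\nu_0$ below, independently of the orbit.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem~\ref{t:loss}]
Choose $L=L_{x_0}\in\mathcal L$ with $\sigma_0=1/(8\eta_L)$. The set $L\cap\partial\omega$ is finite, so the second inclusion in Definition~\ref{d:order} gives $m(x)\lesssim|x-x_0|^{1/\eta_L}$.

Choose the sign of $n$ so that $x_0$ is a nondegenerate minimum of $U$. Let $\phi$ be the ground state on a small interval around $x_0$. Then $e=U(x_0)+O(\hbar)$, and hence $\int(x-x_0)^2|\phi|^2\lesssim\hbar$. By H\"older's inequality,
\[
\|m^{1/2}\phi\|\lesssim\hbar^{1/(4\eta_L)}\simeq|n|^{-\sigma_0}.
\]
Since $\hbar\simeq|n|^{-1/2}$, Lemma~\ref{l:qm} forces $\sigma\ge\sigma_0$.
\end{proof}

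\section{Proofs of the explicit results}

\begin{proof}[Proof of Theorem~\ref{t:ex}]
We have $b_v\equiv0$ unless $v$ is vertical. In that direction $b=\cos2\pi x$ and $G=(\frac14,\frac34)$ modulo $1$.

If $\eta<\infty$, each of the lines $x=\frac14$ and $x=\frac34$ meets $\partial\omega$ in one point, of order $\eta$. So Theorem~\ref{t:loss} applies.

If $\eta=\infty$, then $m=\frac12\one_G$. Every drift orbit oscillates symmetrically about a zero of $b$, with amplitude less than $\frac12$. It therefore spends half of its period in $G$, and Theorem~\ref{t:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:exp}]
By Fatou's lemma and the assumption on $\partial\omega$, the lower semicontinuous function $m$ is continuous at its zeros. So the drift condition holds if and only if every weak limit $\nu$ of normalized time measures of drift orbits, taken modulo the period, has $\nu(G)>0$.

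Consider such a sequence of orbits, for $U=a$ or $U=-a$. We may assume that their energies $e$ converge to $e_0$ and their ranges converge to an interval $J$. There are three possibilities.
\begin{itemize}
\item $J$ is a point. Then it is a local minimum of $U$, and $\nu$ is the Dirac mass there.
\item $J$ is the closure of an arch with noncritical endpoints. Then $\nu$ has positive density on the arch, which contains a local minimum of $U$.
\item $J$ is a finite union of closed arches, and the highest order of a zero of $U-e_0$ in $J$ is $p\ge2$. The time spent near a zero of order $p'$ is comparable to $\Lambda_{p'}(|e-e_0|^{1/p'})$. So $\nu$ is carried by the zeros of order $p$, and it charges each of them.
\end{itemize}

Assume the drift condition, and let $x_0\notin G$ be a zero of $b$. Small oscillations show that $x_0$ is not a local extremum of $a$, so its order $k$ is even. The interval between $x_0$ and $x_\pm$ is an arch of $a$ or of $-a$. Orbits inside it with $e\uparrow e_0$ give a limit carried by its endpoints of highest order. Hence $x_\pm$ lies in $G$ and is a zero of $b$ of order at least $k$.

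Conversely, assume the stated property. All local extrema of $a$ lie in $G$, so $\nu(G)>0$ in the first two cases. In the third case, take a zero $x_0\in J$ of $U-e_0$ of order $p$. It is an endpoint of an arch in $J$. If $x_0\notin G$, then the other endpoint lies in $G$ and has order at least $p$, hence exactly $p$. Again $\nu(G)>0$. Theorem~\ref{t:main} completes the proof.
\end{proof}

\appendix
\section{Appendix}

The first proof is the compactness and uniqueness argument of \cite{BLR92,Leb92,BZ12}, with the loss $\sigma$ included.

\begin{proof}[Proof of Lemma~\ref{l:loc}]
Suppose that no such sequence exists. Then, for each $T>0$ and all small $h$,
\[
h^{\sigma}\|u_0\|\lesssim\|e^{-itH}u_0\|_{L^2((T/3,2T/3)\times\omega)}\quad\text{whenever }u_0=\one_{[1/2,2]}(h^2H)u_0 .
\]
Take a dyadic partition $\sum\beta_j^2=1$, where $\beta_j=\beta(2^{-j}\cdot)$ and $\operatorname{supp}\beta\subset[\frac12,2]$. For $u=e^{-itH}u_0$ we have $\beta_j(H)u=\beta_j(-D_t)u$, and the latter operator commutes with $\one_\omega$. Apply the estimate to each $\beta_j(H)u_0$ with $j$ large, and sum the squares.

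Let $\psi_1\in C_c^\infty(0,T)$ equal $1$ near $[T/3,2T/3]$. By Plancherel's theorem, $\psi_1u$ contributes at most $C\|u\|^2_{L^2((0,T)\times\omega)}$ to the sum. For $(1-\psi_1)u$, write $u=D_t^2H^{-2}u$ and integrate by parts, using the rapid decay of the kernel of $\beta_j(-D_t)$ away from the diagonal. The result is
\begin{equation}\label{weak}
\|u_0\|_{H^{-\sigma}}\lesssim\|u\|_{L^2((0,T)\times\omega)}+\|u_0\|_{H^{-4}}\qquad\text{for every }T>0 .
\end{equation}

Let $\mathcal N$ be the space of data in $H^{-4}$ whose solutions vanish on $(0,T)\times\omega$. If \eqref{obs} fails in time $T$, then \eqref{weak} and compactness give $\mathcal N\ne\{0\}$. Mollifying in time and applying \eqref{weak} with $T/2$ shows that $\|u_0\|_{H^{-\sigma}}\lesssim\|u_0\|_{H^{-4}}$ on $\mathcal N$. So $\mathcal N$ is finite dimensional and invariant under $H$. It then contains an eigenfunction of $H$ that vanishes on $\omega$, which contradicts unique continuation.
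\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:wkb}]
Put $z=Q^{1/4}w$, and use $\varphi=\hbar^{-1}\int Q^{1/2}dx$ as the variable. Then
\[
z_{\varphi\varphi}+z=gz+k,\qquad g=-\hbar^2Q^{-3/4}(Q^{-1/4})'',\qquad k=-\hbar^2Q^{-3/4}f .
\]
We have $\int|g|\,d\varphi\lesssim\mathcal E$ and $\int|k|\,d\varphi\le\mu:=\hbar\nu(J)^{1/2}\|f\|_{L^2(J)}$. By variation of constants and Gronwall's inequality, there is $z_0=\alpha e^{i\varphi}+\beta e^{-i\varphi}$ such that
\[
|z-z_0|\lesssim\mathcal EN+\mu\quad\text{on }J,\qquad N=|\alpha|+|\beta| .
\]
For a suitable constant $\varphi_0$ we have $|z_0|\ge N|\cos(\varphi-\varphi_0)|$.

Divide $J'$ into intervals whose length in $\varphi$ is between $\pi$ and $2\pi$. On each of them $d\nu/d\varphi=\hbar/Q$ varies by a bounded factor, since $|\partial_\varphi\log Q|\le\mathcal E$. Hence
\[
\nu\big(J'\cap\{|z_0|<\lambda N\}\big)\lesssim\lambda\,\nu(J')\qquad\text{for }\lambda>0 .
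\]
Take $\lambda$ to be a small multiple of $\gamma$, and then take $\mathcal E_0$ small. We find that $|z|\ge\lambda N/2-C\mu$ on a subset of $S'$ of $\nu$-measure at least $\gamma\nu(J')/2$. Since $|w|^2dx=|z|^2d\nu$, this gives
\[
N^2\lesssim\nu(J')^{-1}\|w\|_{L^2(S')}^2+\mu^2 .
\]
The lemma follows because $\sup_J|z|\lesssim N+\mu$.
\end{proof}

\end{document}
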